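\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bom}{\overline{\Omega}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\title[Singular Abreu equations in two dimensions]{Solvability of singular Abreu equations in two dimensions by classical methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le and Zhou solved the second boundary value problem for the planar Abreu equation with a $q$-Laplacian on the right hand side, for every $q>1$. We give a simpler proof of their theorem, in which the Hessian of the solution is bounded directly, by a barrier on the boundary and by one integration by parts in the interior. The proof needs neither the regularity theory of the linearized Monge-Amp\`ere equation nor that of the Monge-Amp\`ere equation with H\"older right hand side. It also dispenses with the Legendre and partial Legendre transforms.
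\end{abstract}

\maketitle

\section{Introduction}

\subsection{The second boundary value problem for singular Abreu equations}
For a uniformly convex function $u$, let $(u^{ij})$ be the inverse of $D^2u$ and let $U^{ij}=(\det D^2u)\,u^{ij}$. The fourth order operator $U^{ij}D_{ij}[(\det D^2u)^{-1}]$ comes from Abreu's work on toric K\"ahler metrics \cite{Ab}. It also appears when a convexity constraint, such as the one in the Rochet-Chon\'e model \cite{RC}, is replaced by a logarithmic penalty; see \cite{Le3}. For a cost of power $q$, this leads to the functional
\[
\int_\Omega\big(|Du|^q/q+F^0(x,u)-\log\det D^2u\big)\,dx
\]
and to the second boundary value problem for its Euler-Lagrange equation:
\begin{equation}\label{Abreu}
\left\{
\begin{alignedat}{2}
U^{ij}D_{ij}w&=-\Div(|Du|^{q-2}Du)+F^0_z(x,u)\quad&&\text{in }\Omega,\\
w&=(\det D^2u)^{-1}&&\text{in }\Omega,\\
u&=\varphi,\qquad w=\psi&&\text{on }\p\Omega.
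\end{alignedat}
\right.
\end{equation}
The equation is called singular because its right hand side contains $D^2u$, with coefficients that are unbounded near $\{Du=0\}$ if $q<2$. Since $D_jU^{ij}=0$, the left hand side equals $D_j(U^{ij}D_iw)$. For $u\in C^3$ the equation is read in this form, in the weak sense.

Let $F^0$ be a smooth function on $\R^2\times\R$ such that, for some continuous increasing function $\omega:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{Qcond}
F^0_z(x,z)\le\omega(|z|),\qquad -F^0_z(x,z)(z-\tilde z)\le\omega(|\tilde z|)\qquad(x\in\Omega,\ z,\tilde z\in\R).
\end{equation}
Our purpose is to give a new proof of the following result of Le and Zhou \cite[Theorem 1.1]{LZ}.

\begin{thm}[Solvability for all $q>1$]\label{main}
Let $q>1$, let $\Omega\subset\R^2$ be a bounded, smooth, uniformly convex domain, and let $F^0$ satisfy \eqref{Qcond}. Let $\varphi\in C^5(\bom)$ and $\psi\in C^3(\bom)$, with $\inf_{\p\Omega}\psi>0$. Then \eqref{Abreu} has a uniformly convex solution $u$ such that
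\begin{enumerate}
\item[(i)] $\|u\|_{C^{4,\beta}(\bom)}\le C$ if $q\ge2$;
\item[(ii)] $\|u\|_{C^{3,\beta}(\bom)}\le C$ if $1<q<2$.
\end{enumerate}
The constants $\beta\in(0,1)$ and $C$ depend only on $q,\Omega,\omega,F^0,\varphi$ and $\psi$.
\end{thm}

\subsection{Earlier proofs}
Once $u$ is bounded, the proof in \cite{LZ} has three main steps.
\begin{enumerate}
\item[(1)] The equation is rewritten under the partial Legendre transform and under the Legendre transform, to bound $\det D^2u$ from above and from below.
\item[(2)] A global H\"older estimate for $w$ is taken from the theory of the linearized Monge-Amp\`ere equation \cite{Le1,Le4}. It rests on the Harnack inequality of Caffarelli and Guti\'errez \cite{CG}, Savin's boundary localization theorem \cite{Sa}, $W^{2,1+\e}$ estimates, and bounds for the Green's function.
\item[(3)] The global $C^{2,\alpha}$ theorem of Trudinger and Wang \cite{TW}, for the Monge-Amp\`ere equation with H\"older right hand side, then controls $D^2u$.
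\end{enumerate}
Later work extends this scheme to higher dimensions. Kim, Le, Wang and Zhou \cite{KLWZ} solve \eqref{Abreu} in all dimensions when $F^0_z\le0$, using in step (2) a linearized Monge-Amp\`ere equation with drift. Gu and Le \cite{GL} carry out step (2) with the Green's function; see also \cite{CGLWZ}. These arguments still rely on the linearized Monge-Amp\`ere theory and on step (3).

Closest in spirit to the present paper is the work of Wang and Zhou \cite{WZ1}. They obtain interior estimates in the plane without the Caffarelli-Guti\'errez inequality, using either the partial Legendre transform or a Monge-Amp\`ere Sobolev inequality; see also \cite{Wa}. Theorem \ref{main} requires estimates up to the boundary.

\subsection{The present proof}
We reduce step (1) to two short applications of the maximum principle in the original variables. We replace steps (2) and (3) by a direct bound for $D^2u$, which comes from two observations.

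The first is that $|p|^q/q$ is the sum of a smooth function and a function of small $C^1$ norm. With this splitting, the barrier method of Caffarelli, Nirenberg and Spruck \cite{CNS} bounds $D^2u$ on $\p\Omega$ before any continuity estimate for $\det D^2u$ is known (Lemma \ref{bdry}).

The second is that, on the superlevel sets of $u_{11}$ that do not reach $\p\Omega$, the energy of $\log u_{11}$ is at most that of $\log\det D^2u$; see \eqref{energy}. In the coordinates $y=x+Du(x)$ this energy is comparable to the Dirichlet integral, and the equation for $\log\det D^2u$ is uniformly elliptic with bounded data. The boundary bound for $D^2u$ therefore propagates to all of $\Omega$.

Beyond standard material from \cite{GT}, the a priori estimates use only Gehring's lemma and Campanato's $W^{2,s}$ estimate for $s$ near $2$. The classical existence theorem for the Monge-Amp\`ere equation serves only to define a fixed point map. These three results are stated in Section \ref{tools}. Unlike the methods of \cite{KLWZ,GL}, ours is confined to two dimensions.

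\medskip
{\bf Notation.} Subscripts denote derivatives in $x$, and repeated indices are summed. We set
\[
d=\det D^2u,\qquad f=\log d=-\log w,\qquad L=U^{ij}D_{ij}.
\]
In the plane, $(U^{ij})$ has the same eigenvalues as $D^2u$, so its trace is $\Delta u$. The outer unit normal, unit tangent and curvature of $\p\Omega$ are $\nu$, $\tau$ and $\kappa>0$. We fix $\rho\in C^\infty(\bom)$ with $D^2\rho\ge I$ in $\Omega$ and $\rho=0$ on $\p\Omega$. Then $\rho<0$ in $\Omega$ and $\rho_\nu>0$ on $\p\Omega$.

Section \ref{prelim} contains the identities and estimates that do not depend on the equation. Theorem \ref{main} is proved in Section \ref{pf}.

\section{Divergence structure and the Lewy transform}\label{prelim}
In this section $\Omega$ and $\varphi$ are as in Theorem \ref{main}, and $u\in C^4(\bom)$ is any uniformly convex function.

\subsection{Two identities}
For a smooth function $G$ on $\R^2$ we have $u^{ij}D_i[G(Du)]=G_{p_j}(Du)$. Also $u^{ij}f_i=-U^{ij}w_i$. Hence, as observed in \cite[Lemma 2.1]{KLWZ},
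\begin{equation}\label{divform}
D_j\big(u^{ij}D_i[f-G(Du)]\big)=-Lw-\Div(DG(Du)).
\end{equation}
Next, let $X$ be a smooth vector field and let $h=X\cdot D(u-\varphi)$. From $Lu_k=d_k$ and $U^{ij}u_{jk}=d\,\delta_{ik}$ we get
\begin{equation}\label{Lh}
Lh=X\cdot Dd+2d\Div X+u_kLX^k-L(X\cdot D\varphi).
\end{equation}
If $u=\varphi$ on $\p\Omega$ and $X$ is tangent to $\p\Omega$, then $h=0$ on $\p\Omega$.

\subsection{The Lewy transform and a bound for the Hessian}
We use the change of variables $y=x+Du(x)$, which goes back to Lewy \cite{Lew}. By convexity it is injective. Its Jacobian is $J=\det(I+D^2u)\ge1$, so it maps $\bom$ diffeomorphically onto the closure of a Jordan domain $\Sigma$. We regard functions on $\Omega$ also as functions on $\Sigma$. The matrices $D_yx=(I+D^2u)^{-1}$ and $D_y(Du)=I-D_yx$ satisfy
\begin{equation}\label{lip}
0\le D_yx\le I,\qquad 0\le D_y(Du)\le I.
\end{equation}
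For any functions $a$ and $b$,
\begin{equation}\label{change}
u^{ij}a_ib_j\,dx=A\,D_ya\cdot D_yb\,dy,\qquad A=J^{-1}(I+D^2u)^2(D^2u)^{-1}.
\end{equation}
If $\lambda_1,\lambda_2$ are the eigenvalues of $D^2u$, those of $A$ are $(1+\lambda_i)/(d+\lambda_i)$. Therefore
\begin{equation}\label{ell}
\min\{1,1/d\}\,I\le A\le\max\{1,1/d\}\,I.
\end{equation}

\begin{prop}\label{hess}
Let $s>2$. Suppose that $|f|+|Du|\le K$ in $\Omega$, that $|D^2u|\le K$ on $\p\Omega$, and that $\|D_yf\|_{L^s(\Sigma)}\le K$. Then $|D^2u|\le C(K,s,\Omega)$ in $\Omega$.
\end{prop}

\begin{proof}
By symmetry and convexity it is enough to bound $m=\log u_{11}$ from above. We have
\begin{align*}
d_1&=u_{22}u_{111}-2u_{12}u_{112}+u_{11}u_{122},\\
u_{11}^2U^{ij}m_im_j&=u_{22}u_{111}^2-2u_{12}u_{111}u_{112}+u_{11}u_{112}^2.
\end{align*}
Multiply the first line by $u_{111}$, subtract the second, and divide by $u_{11}^2$. This gives
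\begin{equation}\label{jac}
m_1u_{122}-m_2u_{112}=\frac{d\,m_1f_1}{u_{11}}-U^{ij}m_im_j\le\frac12U^{ij}f_if_j-\frac12U^{ij}m_im_j,
\end{equation}
where the inequality holds because $u_{11}U^{ij}\xi_i\xi_j=d\,\xi_1^2+(u_{12}\xi_1-u_{11}\xi_2)^2\ge d\,\xi_1^2$ for all $\xi\in\R^2$.

Let $k\ge k_0:=\log K$. Then $(m-k)^+$ vanishes on $\p\Omega$. Since the field $(u_{122},-u_{112})$ is divergence free, the left hand side of \eqref{jac} has integral zero over $\{m>k\}$. Thus
\begin{equation}\label{energy}
\int_{\{m>k\}}U^{ij}m_im_j\,dx\le\int_{\{m>k\}}U^{ij}f_if_j\,dx.
\end{equation}

We conclude by the level set argument of De Giorgi and Stampacchia. Let $\Sigma_k=\{y\in\Sigma:m>k\}$. By \eqref{change}, \eqref{ell}, \eqref{energy} and H\"older's inequality,
\[
\int_{\Sigma_k}|D_ym|^2\,dy\le C\int_{\Sigma_k}|D_yf|^2\,dy\le C|\Sigma_k|^{2\mu},\qquad \mu:=\frac12-\frac1s>0.
\]
The Sobolev inequality $\|v\|_{L^2(\R^2)}\le C\|Dv\|_{L^1(\R^2)}$, for $v=(m-k)^+$ extended by zero, now gives
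\[
Y(k):=\int_\Sigma(m-k)^+\,dy\le C|\Sigma_k|^{1/2}\int_{\Sigma_k}|D_ym|\,dy\le C|\Sigma_k|^{1+\mu}.
\]
In particular $Y(k_0)\le C$, as $\diam\Sigma\le C$. Since $Y'(k)=-|\Sigma_k|$ almost everywhere, we have $(Y^{\mu/(1+\mu)})'\le-1/C$ as long as $Y>0$. Hence $Y(k_0+C)=0$, that is, $m\le k_0+C$.
\end{proof}

The equality in \eqref{jac} is closely related to the equation satisfied by $1/u_{11}$ after a partial Legendre transform; compare \cite[Section 3]{WZ2}.

\subsection{Classical tools}\label{tools}
We quote three results. Discs $B_r,B_{2r},B_{3r}$ appearing together are concentric.

\smallskip
\noindent{\bf (G)} (Gehring's lemma \cite{Ge}; see \cite[Chapter V]{Gi}.) Let $0\le H\in L^2_{\rm loc}(\R^2)$ satisfy
\[
\Big(r^{-2}\int_{B_r}H^2\Big)^{1/2}\le Kr^{-2}\int_{B_{3r}}H
\]
for all discs. Then there are $s>2$ and $C$, depending only on $K$, such that $(r^{-2}\int_{B_r}H^s)^{1/s}\le C(r^{-2}\int_{B_{3r}}H^2)^{1/2}$ for all discs.

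\smallskip
\noindent{\bf (C)} (Campanato \cite{Ca}; see \cite[Section 1.2]{MPS}.) Let $(a^{ij})$ be a measurable symmetric matrix on $\Omega\subset\R^2$ with eigenvalues in $[1/K,K]$; in the plane this implies the Cordes condition. There is $s_0=s_0(K,\Omega)>2$ such that, for $2\le s\le s_0$ and $h\in C^2(\bom)$ vanishing on $\p\Omega$,
\[
\|h\|_{W^{2,s}(\Omega)}\le C(K,s,\Omega)\|a^{ij}h_{ij}\|_{L^s(\Omega)}.
\]

\smallskip
\noindent{\bf (MA)} (Caffarelli-Nirenberg-Spruck \cite{CNS} and Krylov \cite{Kr}, together with Schauder theory; see \cite[Chapter 17]{GT}.) For $f\in C^2(\bom)$, the problem $\det D^2u=e^f$ in $\Omega$, $u=\varphi$ on $\p\Omega$, has a unique convex solution $u\in C^{3,1/2}(\bom)$. Its norm is bounded in terms of $\Omega$, $\varphi$ and $\|f\|_{C^2(\bom)}$. If $f\in C^{2,1/2}(\bom)$, then $u\in C^{4,1/2}(\bom)$.

\smallskip
We also need Meyers' estimate \cite{Me}. We include its usual derivation from (G), to show that in a Jordan domain the constants do not depend on the regularity of the boundary.

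\begin{lem}\label{meyers}
Let $\Sigma\subset\R^2$ be a Jordan domain of diameter at most $K$, and let $A$ be a measurable symmetric matrix on $\Sigma$ with eigenvalues in $[1/K,K]$. Let $V$ be the space of Lipschitz functions on $\R^2$ that vanish outside $\Sigma$. If $v\in V$ satisfies
\begin{equation}\label{weak}
\int_\Sigma A\,Dv\cdot D\chi\le K\int_\Sigma|D\chi|\qquad\text{for all }\chi\in V,
\end{equation}
then $\|Dv\|_{L^s(\Sigma)}\le C$, where $s>2$ and $C$ depend only on $K$.
\end{lem}

\begin{proof}
Taking $\chi=v$ gives $\|Dv\|_{L^2}\le C$. Given a disc $B_r$, let $k$ be the mean of $v$ over $B_{2r}$ if $B_{2r}\subset\Sigma$, and let $k=0$ otherwise. In both cases
\begin{equation}\label{SP}
\|v-k\|_{L^2(B_{2r})}\le C\int_{B_{3r}}|Dv|.
\end{equation}
In the first case this is the Sobolev-Poincar\'e inequality. In the second, the connected unbounded set $\R^2\setminus\Sigma$ meets every concentric circle of radius between $2r$ and $3r$, so $v$ has a zero on each of them. Integrating along these circles gives $\int_{B_{3r}\setminus B_{2r}}|v|\le Cr\int_{B_{3r}}|Dv|$, and \eqref{SP} follows from the Sobolev-Poincar\'e inequality on $B_{3r}$.

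Now take $\chi=\zeta^2(v-k)\in V$, where $\zeta$ is a standard cutoff between $B_r$ and $B_{2r}$. By Young's inequality and \eqref{SP},
\[
\int_{B_r}|Dv|^2\le Cr^{-2}\int_{B_{2r}}|v-k|^2+Cr^2\le Cr^{-2}\Big(\int_{B_{3r}}(1+|Dv|)\Big)^2.
\]
Thus (G) applies to $H=1+|Dv|$, and we use its conclusion on a disc of radius $2K$ containing $\Sigma$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}
Only the boundary values of $\varphi$ and $\psi$ matter. We may therefore assume that $\psi>0$ on $\bom$ and, after adding a multiple of $\rho$, that $\varphi$ is convex. As in \cite{LZ} we regularize the cost, setting
\[
F_\e(p)=(|p|^2+\e^2)^{q/2}/q.
\]
For $\e>0$ this function is smooth and convex. It is the value of $|P|^q/q$ at $P=(p,\e)\in\R^3$. Hence there is $\beta_0=\beta_0(q)\in(0,1)$ such that
\begin{equation}\label{Freg}
(p,\e)\mapsto F_\e(p)\quad\text{is in }C^{1,\beta_0}_{\rm loc}(\R^3),\text{ and in }C^{2,\beta_0}_{\rm loc}(\R^3)\text{ if }q\ge2.
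\end{equation}
For $\e\in(0,1]$ and $t\in[0,1]$, write $F=tF_\e$ and $g=tF^0_z(x,u)$, and consider
\begin{equation}\label{Pt}
\left\{
\begin{alignedat}{2}
Lw&=-\Div(DF(Du))+g,\qquad w=(\det D^2u)^{-1}\quad&&\text{in }\Omega,\\
u&=\varphi,\qquad w=\psi^t&&\text{on }\p\Omega.
\end{alignedat}
\right.
\end{equation}
A constant is {\it universal} if it depends only on $q,\Omega,\omega,F^0,\varphi,\psi$, and so not on $\e$ or $t$. From now on $c$ and $C$ denote positive universal constants.

\begin{thm}\label{approx}
There is a universal $\beta\in(0,1)$ such that the following hold.
\begin{enumerate}
\item[(a)] Every uniformly convex solution $u\in C^4(\bom)$ of \eqref{Pt} satisfies $D^2u\ge cI$ and $\|u\|_{C^{3,\beta}(\bom)}\le C$.
\item[(b)] It also satisfies $\|u\|_{C^{4,\beta}(\bom)}\le C_\e$, where $C_\e$ depends only on $\e$ and the data, and is universal if $q\ge2$.
\item[(c)] For $t=1$ and every $\e\in(0,1]$, such a solution $u_\e$ exists.
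\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
As $\e\to0$, a subsequence of $u_\e$ converges in $C^3(\bom)$, and in $C^4(\bom)$ if $q\ge2$. The limit inherits the universal bounds in (a) and (b). It solves \eqref{Abreu}, because $DF_\e(p)\to|p|^{q-2}p$ locally uniformly.
\end{proof}

In the four lemmas below, $u\in C^4(\bom)$ is a uniformly convex solution of \eqref{Pt}, and $\bar u=u-\varphi$. Differentiating $\bar u=0$ along $\p\Omega$ gives
\begin{equation}\label{tt}
D\bar u=\bar u_\nu\,\nu,\qquad U^{ij}\nu_i\nu_j=u_{\tau\tau}=\varphi_{\tau\tau}+\kappa\bar u_\nu\qquad\text{on }\p\Omega,
\end{equation}
where $u_{\tau\tau}$ stands for $u_{ij}\tau_i\tau_j$, and similarly for other directions.

\subsection{Uniform bound for $u$}
We use a short form of the integral argument of \cite{CW,Le2,Le3}.

\begin{lem}\label{C0}
We have $|u|\le C$ in $\Omega$.
\end{lem}

\begin{proof}
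Integrate by parts twice, and use \eqref{tt} and $wL\bar u=2-u^{ij}\varphi_{ij}\le2$. This gives
\[
\int_\Omega\bar u\,Lw=\int_\Omega wL\bar u-\int_{\p\Omega}\psi^t(\varphi_{\tau\tau}+\kappa\bar u_\nu)\bar u_\nu\le C-c\int_{\p\Omega}\bar u_\nu^2.
\]
On the other hand, the equation, the convexity of $F\ge0$ and \eqref{Qcond} give
\[
\int_\Omega\bar u\,Lw=\int_\Omega\big(DF(Du)\cdot D\bar u+g\bar u\big)\ge\int_\Omega\big(F(Du)-F(D\varphi)-\omega(|\varphi|)\big)\ge-C.
\]
Hence $\int_{\p\Omega}|Du|\le C$. By convexity, for $x\in\Omega$ and $x'\in\p\Omega$,
\[
\varphi(x')-|Du(x')|\diam\Omega\le u(x)\le\max_{\p\Omega}\varphi.
\]
Averaging over $x'$ proves the lemma.
\end{proof}

\subsection{Gradient and Hessian determinant bounds for $u$}
The upper bound for $d$ uses a standard test function. The lower bound is the argument of \cite{LZ}, written in the original variables.

\begin{lem}\label{det}
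We have $c\le d\le C$ and $|Du|\le C$ in $\Omega$.
\end{lem}

\begin{proof}
By Lemma \ref{C0}, $|g|\le K$ for a universal $K>0$. Since $F$ and $u$ are convex, $Lw\le K$. Let $\mu=\min_{\bom}we^{-Ku}$. If this minimum were attained at an interior point, then at that point
\[
Lw\ge\mu L(e^{Ku})\ge\mu Ke^{Ku}Lu=2Kwd=2K,
\]
which is impossible. So it is attained on $\p\Omega$. Thus $w\ge c$, that is, $d\le C$.

The comparison principle now gives $u\ge\varphi+C\rho$, so $\bar u_\nu\le C$ on $\p\Omega$. Also $\bar u_\nu\ge-C$, by \eqref{tt} and $u_{\tau\tau}\ge0$. Hence $|Du|\le C$ on $\p\Omega$, and by convexity in $\Omega$.

Finally, $u^{ij}D_i(x\cdot Du-u)=x_j$. By \eqref{divform}, the function $Z=f-F(Du)-K(x\cdot Du-u)$ therefore satisfies $D_j(u^{ij}Z_i)=-g-2K\le0$. It attains its minimum on $\p\Omega$, and so $f\ge-C$.
\end{proof}

\subsection{Second derivative bounds for $u$}

\begin{lem}\label{bdry}
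We have $|D^2u|\le C$ on $\p\Omega$.
\end{lem}

\begin{proof}
By \eqref{tt}, $u_{\tau\tau}\le C$. As $u_{\nu\nu}=(d+u_{\tau\nu}^2)/u_{\tau\tau}$, it remains to bound $u_{\tau\tau}$ from below and $|u_{\tau\nu}|$ from above.

\smallskip
{\it Step 1: $u_{\tau\tau}\ge c$.} This step is classical. Fix $x_0\in\p\Omega$, and parametrize $\p\Omega$ by arclength as $\gamma(r)$, with $\gamma(0)=x_0$. Let $v\ge0$ be $u$ minus its tangent plane at $x_0$. The function $v\circ\gamma$ is universally bounded in $C^4$, so
\[
v(\gamma(r))+v(\gamma(-r))\le b:=u_{\tau\tau}(x_0)r^2+Cr^4.
\]
By convexity, $0\le v\le b$ on the triangle with vertices $\gamma(-r)$, $x_0$, $\gamma(r)$. This triangle has area $\kappa(x_0)r^3/2+O(r^4)$. For $0<r\le c$ it therefore contains an ellipse $\mathcal E$ with $|\mathcal E|\ge cr^3$. Let $Q$ be the convex quadratic polynomial that vanishes on $\p\mathcal E$ and has $\det D^2Q=\min d$. By comparison, $0\le v\le b+Q$ in $\mathcal E$. Since $\min Q=-|\mathcal E|\sqrt{\min d}/(2\pi)$, we get $b\ge cr^3$. Thus $u_{\tau\tau}(x_0)\ge cr-Cr^2$, and we choose $r$ universally small.

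\smallskip
{\it Step 2: $M:=\max_{\p\Omega}|u_{\tau\nu}|\le C$.} Let $\theta\in(0,1)$, to be chosen. Constants $C_\theta$ may depend on $\theta$ as well as on the data, while $C$ does not. By \eqref{Freg} there is $\delta\in(0,1]$, independent of $\e$ and $t$, such that $G=t(F_\e-F_{\e+\delta})$ satisfies
\[
|G|+|DG|\le\theta,\qquad|D^2(F-G)|\le C_\theta\qquad\text{on }Du(\bom).
\]
We apply the substitution of \cite{KLWZ} to the small part $G$ only, and set $\eta=we^{G(Du)}$. Then $c\le\eta\le C$ and $u^{ij}D_i[f-G(Du)]=-e^{-G(Du)}U^{ij}\eta_i$. So \eqref{divform} becomes
\[
L\eta=d\,DG(Du)\cdot D\eta+e^{G(Du)}\big[g-(F-G)_{p_ip_j}(Du)\,u_{ij}\big].
\]
Put $E=U^{ij}\eta_i\eta_j$. By Lemma \ref{det}, $\Delta u\ge c$ and $|D\eta|^2\le CE\Delta u$. It follows that
\[
|L\eta|\le C\sqrt{E\Delta u}+C_\theta\Delta u,\qquad|Dd|=|D(e^{G(Du)}/\eta)|\le C\sqrt{E\Delta u}+C\Delta u.
\]
Fix $x_0\in\p\Omega$, and let $\eta_0=\eta(x_0)$ and $N=1+\theta M$. Let $h=X\cdot D\bar u$, where $X=(-\rho_2,\rho_1)$. By \eqref{Lh} and Young's inequality,
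\begin{equation}\label{two}
\begin{aligned}
L\big[(\eta-\eta_0)^2\big]&=2E+2(\eta-\eta_0)L\eta\ge E-C_\theta\Delta u,\\
|Lh|&\le C\sqrt{E\Delta u}+C\Delta u\le E/N+CN\Delta u.
\end{aligned}
\end{equation}
The term $E$ in the first line will absorb the one in the second. A similar device is used in the estimates of \cite{CC,WZ1}.

On $\p\Omega$ we have $\eta=\psi^te^{G(Du)}$, so $|\eta_\tau|\le C+C\theta|D^2u\,\tau|\le CN$. Let $\ell(x)=(x_0-x)\cdot\nu(x_0)$. By the uniform convexity of $\Omega$,
\[
(\eta-\eta_0)^2\le CN^2|x-x_0|^2\le C_1N^2\ell\qquad\text{on }\p\Omega,
\]
with $C_1$ universal. Hence, for any $B$, the two functions
\[
W_\pm=\pm h+\frac{(\eta-\eta_0)^2}{N}-C_1N\ell+B\rho
\]
are nonpositive on $\p\Omega$. Since $L\ell=0$ and $L\rho\ge\Delta u$, \eqref{two} shows that $LW_\pm\ge0$ for a suitable $B=CN+C_\theta$. The maximum principle gives $|h|\le C_1N\ell+B|\rho|$ in $\Omega$, and so $|h_\nu(x_0)|\le CN+C_\theta$.

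On $\p\Omega$ the field $X$ is tangent, with $|X|\ge c$, so $|u_{\tau\nu}|\le C|h_\nu|+C$ there. As $x_0$ was arbitrary,
\[
M\le C\theta M+C_\theta.
\]
Choosing $\theta$ so that $C\theta\le1/2$ completes the proof.
\end{proof}

\begin{lem}\label{C2}
We have $cI\le D^2u\le CI$ in $\Omega$, and $\|Dd\|_{L^s(\Omega)}\le C$ for a universal $s>2$.
\end{lem}

\begin{proof}
By \eqref{divform}, $D_j(u^{ij}D_i[f-F(Du)])=-g$. We pass to the coordinates $y=x+Du(x)$ and set $v=f+t\log\psi$, which vanishes on $\p\Sigma$. By \eqref{change}, for every Lipschitz $\chi$ vanishing outside $\Sigma$,
\[
\int_\Sigma A\,D_yv\cdot D_y\chi\,dy=\int_\Sigma A\,D_y\big[F(Du)+t\log\psi\big]\cdot D_y\chi\,dy+\int_\Sigma\frac gJ\,\chi\,dy.
\]
By Lemma \ref{det} and \eqref{ell}, we have $\diam\Sigma\le C$ and $cI\le A\le CI$. By \eqref{lip}, $|D_y[F(Du)+t\log\psi]|\le C$. Also $|g/J|\le C$ and $\int|\chi|\le C\int|D_y\chi|$. Thus $v$, extended by zero, satisfies \eqref{weak} with a universal constant. Lemma \ref{meyers} gives $\|D_yf\|_{L^s(\Sigma)}\le C$ for a universal $s>2$.

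Lemma \ref{bdry} and Proposition \ref{hess} now give $D^2u\le CI$, and then $d\ge c$ gives $D^2u\ge cI$. Finally, $|Dd|\le C|D_yf|$ and $J\ge1$, so $\|Dd\|_{L^s(\Omega)}\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{approx}}
The operator $L$ is now uniformly elliptic, and the remaining estimates follow from linear theory.

\begin{proof}[Proof of (a) and (b)]
Decrease $s>2$ so that (C) applies to $L$, and let $\beta=\min\{1-2/s,\beta_0\}$. All H\"older spaces are taken on $\bom$. Let $h=X\cdot D\bar u$, where $X$ is either of the fields $(-\rho_2,\rho_1)$ and $(\rho,0)$. Both functions $h$ vanish on $\p\Omega$. For $k=0,1,2$ we claim that
\begin{equation}\label{gain}
\text{bounds for $u$ and both $h$ in $C^{k+1,\beta}$, and for $d$ in $C^{k,\beta}$, bound $u$ in $C^{k+2,\beta}$.}
\end{equation}
Indeed, $h_i=X^j\bar u_{ij}+X^j_i\bar u_j$, so $D^2u\,X$ is bounded in $C^{k,\beta}$. The two fields have no common zero in $\bom$, so near each point one of them has $|X|\ge c$. There, with $e=X/|X|$, we control $u_{ee}$ and $u_{ee^\perp}$ in $C^{k,\beta}$. Since $u_{ee}\ge c$, we also control $u_{e^\perp e^\perp}=(d+u_{ee^\perp}^2)/u_{ee}$. This proves \eqref{gain}.

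By \eqref{Lh} and Lemma \ref{C2}, $\|Lh\|_{L^s(\Omega)}\le C$. Then (C) and the Sobolev embedding bound $h$ in $C^{1,\beta}$ and $d$ in $C^{0,\beta}$. By \eqref{gain}, $\|u\|_{C^{2,\beta}}\le C$.

Next, in the equation $D_j(U^{ij}w_i)=-\Div(DF(Du))+g$, the functions $U^{ij}$ and $DF(Du)$ are bounded in $C^{0,\beta}$, the latter by \eqref{Freg}. By \cite[Theorem 8.33]{GT}, $w$ is bounded in $C^{1,\beta}$, and hence so is $d$. The Schauder estimate for \eqref{Lh} bounds $h$ in $C^{2,\beta}$, and \eqref{gain} gives (a).

Finally, $Lw=-F_{p_ip_j}(Du)u_{ij}+g$ is bounded in $C^{0,\beta}$ by a constant $C_\e$, which by \eqref{Freg} is universal when $q\ge2$. Schauder theory \cite[Theorems 6.6 and 6.19]{GT} bounds $w$ and $d$ in $C^{2,\beta}$, and then $h$ in $C^{3,\beta}$. Here we use $\psi\in C^3$ and $\varphi\in C^5$. Now \eqref{gain} gives (b).
\end{proof}

\begin{proof}[Proof of (c)]
Fix $\e$. Given $f\in C^2(\bom)$, let $u$ be the solution of $\det D^2u=e^f$, $u|_{\p\Omega}=\varphi$, provided by (MA). Let $Tf=v$ be the solution of the linear problem
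\[
D_j(u^{ij}v_i)=\Div(DF_\e(Du))-F^0_z(x,u)\quad\text{in }\Omega,\qquad v=-\log\psi\quad\text{on }\p\Omega.
\]
By (MA) and \cite[Theorems 6.6 and 6.14]{GT}, $T$ maps bounded subsets of $C^2(\bom)$ into bounded subsets of $C^{2,1/2}(\bom)$. So $T$ is a compact map of $C^2(\bom)$ into itself. It is continuous, by compactness and the uniqueness of solutions to the two Dirichlet problems.

Suppose that $f=tTf$ for some $t\in[0,1]$. Then $f\in C^{2,1/2}(\bom)$, so $u\in C^4(\bom)$. By \eqref{divform} with $G=0$, the functions $u$ and $w=e^{-f}$ solve \eqref{Pt}. By (a) and (b), $\|f\|_{C^2(\bom)}$ is bounded independently of $f$ and $t$. The Leray-Schauder theorem \cite[Theorem 11.3]{GT} yields a fixed point of $T$, and the corresponding $u$ solves \eqref{Pt} with $t=1$.
\end{proof}

\end{document}
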